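\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf A short proof of the operator product expansion
for extensions of minimal Virasoro vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a vertex operator algebra which contains, with the same
conformal vector, a tensor product of minimal Virasoro vertex operator
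algebras. Huang proved that $V$-modules have tensor products, that their
intertwining operators are associative and commutative, and that they form
a vertex tensor category. We give a direct proof of this theorem, with no
further assumption on $V$. One induction on weights produces a first-order
differential system with a simple pole. Its formal solutions converge, so
intertwining operators can be composed. Its analytic solutions have
expansions at the pole, and a cancellation shows that their coefficients
span the intermediate module of the operator product expansion. No general
associativity or factorization theorem is used.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The operator product expansion of conformal field theory \cite{BPZ} says
that a product of two intertwining operators is an iterate of two others:
\[
\Y_1(w_1,z_1)\Y_2(w_2,z_2)=\Y_4(\Y_3(w_1,z_1-z_2)w_2,z_2).
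\]
To prove it, one has to show that both sides converge, and one has to find
the module in which $\Y_3$ takes its values. Huang \cite{H2} did this for
every vertex operator algebra $V$ extending a tensor product of minimal
Virasoro vertex operator algebras, and concluded that the $V$-modules form
a vertex tensor category in the sense of \cite{HL1}. Such a $V$ need not be
rational.

The proof in \cite{H2} verifies the hypotheses of the general associativity
theorem of \cite{H1}. It uses the BPZ equations for lowest weight vectors,
inductions over descendants, a decomposition of intertwining operators for
tensor product algebras, and a spanning set argument. The proof in
\cite{H1} is then reexamined in order to remove rationality. The BPZ
equations have since been replaced by equations derived from
$C_1$-cofiniteness \cite{H4}, and the result is now a special case of
\cite{H5}; one can also pass from the subalgebra to $V$ by the extension
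theory of \cite{CKM}. These routes still rest on the associativity theorem
of \cite{H1} or its generalization in \cite{HLZ}, where the intermediate
module is obtained by a long analysis of compatibility and local
grading-restriction conditions. Among the approaches through conformal
blocks, \cite{NT} and \cite{M} prove factorization by means of Zhu's
algebra, under semisimplicity assumptions that $V$ may fail to satisfy,
while \cite{GZ} obtains it for $C_2$-cofinite algebras from a theorem in
arbitrary genus.

The purpose of this paper is to prove Huang's theorem without any of these
general theorems. Let some of the insertion points of a correlation
function collide, at distances proportional to $t$. We show that
\emph{all} its matrix coefficients, suitably normalized, are combinations
of finitely many of them, with coefficients holomorphic \emph{at $t=0$}.
This gives a system $t\p_t\phi=A(t)\phi$ directly, with no Noetherian
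argument and no separate proof that the singular point is regular.
Convergence follows from one inequality. It also shows that the expansion
in $t$ is truncated from below, uniformly in the vectors at the other
points. The operator product expansion comes from this uniformity. On the
span of the coefficients of the expansion, the Jacobi identity is evident
after multiplication by $(x_1-t)^N(x_2-t)^N$, and this factor can be
cancelled from a lower-truncated series.

Apart from the basic calculus of vertex operators, we quote two facts about
modules for minimal models (Section 2), the correspondence between
intertwining operators and $P(z)$-intertwining maps, the classical theory
of linear differential systems, and the continuity of the sewing of
spheres. No result of \cite{H1}, \cite{H2}, \cite{H4} or \cite{HLZ} is
used. The vertex tensor category structure, which in \cite{H2} is deduced
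from a theorem announced in \cite{HL1}, is constructed here as well.

Several of the ideas have a history. Reduction of correlation functions by
induction on weights is due to Nahm \cite{N} and Huang \cite{H4}. Proving
convergence by a system with a simple pole, and using vector fields which
vanish at the node, go back to \cite{TK} and \cite{TUY}; see also \cite{G}
and \cite{M}. Intermediate modules are built from expansion coefficients in
\cite{H1}. The closest precedent for our Section 6 is the work of Dong, Li
and Mason \cite{DLM2}, where the intermediate module is a weak module of
operator-valued series; compare also the smooth vectors of \cite{KL}.
Cancelling a power of $x-t$ is a familiar device in formal calculus
\cite{LL}. Coherence is derived from the analytic continuation of
composite operators in \cite{HLZ} and \cite{M}. Our contribution is the
short passage from the single Lemma \ref{reduce} to both convergence and
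factorization, and in particular the argument of Section 6.

Sections 1 and 2 contain the definitions and the quoted facts. The results
are stated in Section 3 and proved, in the same order, in Sections 4--7.

\section{Intertwining maps, blocks and tensor products}

We follow \cite{FHL}. A \emph{module} $W$ is graded by finite-dimensional
eigenspaces of $L(0)$, with real parts of weights bounded below. We write
$W'$ for its contragredient, $\overline W=(W')^*$ for its completion, and
$P_h$ for the projection to weight $h$. A \emph{weak module} is required
only to satisfy lower truncation, the vacuum property and the Jacobi
identity.

For $v\in V$ put $v[g]=\Res_y\, g(y)Y(v,y)$. This acts on $W$ if
$g\in\C((y))$ and on $\overline W$ if $g\in\C((y^{-1}))$. For a rational
function $f$, let $f_z$ be the expansion of $f(z+y)$ at $y=0$ and
$f_\infty$ the expansion of $f(y)$ at $\infty$. A superscript $(i)$
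indicates the tensor factor on which an operator acts. Let
$X_n\subset\C^n$ be the set of points with distinct coordinates.

\begin{defi}
An \emph{intertwining map} of type $(W_0;W_1,\dots,W_n)$ at $z\in X_n$ is
a linear map $F:W_1\otimes\cdots\otimes W_n\to\overline W_0$ such that
\begin{equation}\label{ward}
v[f_\infty]F(w)=\sum_{i=1}^nF\bigl(v[f_{z_i}]^{(i)}w\bigr)
\end{equation}
for all $v\in V$ and all rational $f$ with poles only at
$z_1,\dots,z_n,\infty$. A \emph{block} is a germ of a family $\Phi_z$ of
intertwining maps, with matrix coefficients holomorphic in $z$, such that
\begin{equation}\label{der}
\p_{z_i}\Phi_z(w)=\Phi_z\bigl(L(-1)^{(i)}w\bigr).
\end{equation}
\end{defi}

The definition is symmetric in the $n$ points. By (\ref{der}) and Taylor's
formula, a block is determined by its value at one point. Taking $v=\omega$
and $f=1,x$ in (\ref{ward}) and integrating, we get
\begin{equation}\label{cov}
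\Phi_{z+(b,\dots,b)}=e^{bL(-1)}\Phi_z,\qquad
\Phi_{tz}(t^{L(0)}w)=t^{L(0)}\Phi_z(w).
\end{equation}

The vacuum $\one\in V$ is a block with $n=0$. The blocks with $n=1$ are the
maps $e^{zL(-1)}\eta$, where $\eta$ is a module map. At $(z,0)\in X_2$,
(\ref{ward}) is the component form of the definition of a
$P(z)$-intertwining map. Once $\log z$ is chosen, these maps correspond
bijectively to intertwining operators $\Y$, by evaluation at $z$
\cite[Proposition 12.2]{HL2}. So the blocks with $n=2$ are the maps
$w_1\otimes w_2\mapsto e^{z_2L(-1)}\Y(w_1,z_1-z_2)w_2$, and each
$P(z)$-intertwining map is the value of exactly one of them.

A block $\Theta$ of type $(M;W_1,\dots,W_n)$ gives, for each module $W_0$,
a map $\eta\mapsto\overline\eta\,\Theta$ from $\Hom_V(M,W_0)$ to the blocks
of type $(W_0;W_1,\dots,W_n)$ at the same point. We call $\Theta$
\emph{universal} if this map is always bijective, and \emph{generating} if
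it is always injective. The latter means that the vectors
$P_h\Theta_z(w)$ generate $M$. A \emph{$P(z)$-tensor product} is thus the
same thing as a universal block at $(z,0)$.

A $P(z)$-intertwining map $F$ has a transpose
$F':W_0'\to(W_1\otimes W_2)^*$. By (\ref{ward}), the images $F'(W_0')$ are
modules for one and the same family of operators $Y'_{P(z)}(v,x)$ on
$(W_1\otimes W_2)^*$. They are closed under finite sums, and their union is
the weak module $W_1\boxbslash_{P(z)}W_2$ of \cite{HL2}.

Finally we describe vertex tensor categories \cite{HL1}. Let $K(n)$ be the
moduli space of spheres with one outgoing and $n$ ordered incoming
punctures, each with an analytic local coordinate. Sewing is a continuous,
partially defined operation on these spaces. It lifts to the line bundles
$\tilde K^c(n)\to K(n)$ attached to a central charge $c$, which have a
canonical section $\psi$ \cite{H3}. The sphere $P(z)$ has punctures
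$\infty,z,0$ and coordinates $1/x$, $x-z$, $x$.

A vertex tensor category has a bifunctor $\boxtimes_{\tilde Q}$ for each
$\tilde Q\in\tilde K^c(2)$. To $\tilde K^c(0)$ we assign the unit object
and to $\tilde K^c(1)$ the identity functor. By a \emph{tree} we mean a
rooted tree with numbered leaves whose vertices carry such elements, and
whose edges can be sewn simultaneously, along disjoint circles. A tree $T$
with $n$ leaves determines a functor $\boxtimes_T$ of $n$ variables and a
sewn element $|T|\in\tilde K^c(n)$. We shall establish the remaining data
and axioms in the following uniform form.

\begin{description}
\item[Structure isomorphisms] For trees $S,S'$ with at most two vertices
and $n\ge1$ leaves, each path from $|S|$ to $|S'|$ gives a natural
isomorphism $\boxtimes_S\to\boxtimes_{S'}$. These include the parallel
transport, commutativity, associativity and unit isomorphisms.

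\item[Coherence] Suppose that such moves, applied successively to subtrees
and with all sewings remaining possible, lead from $T$ to $T'$. Then the
composite $\boxtimes_T\to\boxtimes_{T'}$ depends only on the homotopy class
of the resulting path from $|T|$ to $|T'|$. This includes the pentagon,
hexagon and triangle diagrams and the compatibilities with parallel
transport.
\end{description}

\section{Modules for minimal Virasoro algebras}

Let $L(c,h)$ be the irreducible Virasoro module of central charge $c$ and
lowest weight $h$. Fix $m\ge0$ and pairs of coprime integers
$p_\alpha,q_\alpha>1$ for $1\le\alpha\le m$, and put
\[
c_\alpha=1-6\frac{(p_\alpha-q_\alpha)^2}{p_\alpha q_\alpha},\qquad
V_0=L(c_1,0)\otimes\cdots\otimes L(c_m,0).
\]
Let $\omega^\alpha$ be the conformal vector of the $\alpha$-th factor, with
modes $L^\alpha(p)=\omega^\alpha[y^{p+1}]$. The first fact we quote is
Wang's rationality theorem \cite{W}, in the form given to it for weak
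modules and tensor product algebras in \cite{DLM1} (see also
\cite[Theorem 4.7.4]{FHL}).

\begin{theo}\label{reg}
Every weak $V_0$-module is a direct sum of irreducible modules. These are
the finitely many modules $\bigotimes_\alpha L(c_\alpha,h_\alpha)$ with
\[
h_\alpha=\frac{(i_\alpha q_\alpha-j_\alpha p_\alpha)^2
-(p_\alpha-q_\alpha)^2}{4p_\alpha q_\alpha},\qquad
0<i_\alpha<p_\alpha,\quad 0<j_\alpha<q_\alpha .
\]
\end{theo}

The second is the existence of singular vectors \cite{FF}, \cite{A}.

\begin{theo}\label{sing}
For $h_\alpha$ as above, the lowest weight vector $w$ of
$L(c_\alpha,h_\alpha)$ satisfies
$L(-1)^{i_\alpha j_\alpha}w\in\sum_{p\ge2}L(-p)L(c_\alpha,h_\alpha)$.
\end{theo}

By Theorem \ref{reg}, a weak $V_0$-module $M$ is a module if and only if
$\Hom_{V_0}(L,M)$ is finite-dimensional for each irreducible $L$, and all
weights lie in $\frac1d\Z$ for a fixed integer $d$. Moreover, for every
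$V_0$-module $W$,
\begin{equation}\label{cofin}
\dim W/C(W)<\infty,\qquad\text{where}\quad
C(W)=\sum_\alpha\sum_{p\ge2}L^\alpha(-p)W .
\end{equation}
Indeed, we may take $W$ irreducible, with lowest weight vector $w$. The
commuting operators $L^\alpha(-1)$ preserve $C(W)$ and generate the quotient
from $w$, and by Theorem \ref{sing} a power of each of them kills the image
of $w$.

\section{Statement of the results}

From now on $V$ is any vertex operator algebra containing $V_0$ as a
subalgebra with the same conformal vector. Modules and blocks are those of
$V$ unless we say otherwise. The case $V=V_0$ is allowed.

\begin{propo}\label{finite}
The intertwining maps of a given type at a given point form a
finite-dimensional space. Every block can be continued analytically, as a
block, along every path in $X_n$.
\end{propo}

The next two theorems say that blocks can be sewn together and cut apart.
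Convergence always refers to matrix coefficients.

\begin{theo}\label{sew}
Let $\Psi$ and $\Theta$ be blocks of types $(W_0;W_1,\dots,W_{n-1},M)$ and
$(M;U_1,\dots,U_k)$, with $\Theta=\one$ if $k=0$. The series
\begin{equation}\label{series}
\sum_h\Psi_z\bigl(w\otimes P_h\Theta_\zeta(u)\bigr)
\end{equation}
converges absolutely and locally uniformly where $|\zeta_j|<|z_i-z_n|$ for
all $j$ and all $i<n$. Its sum is a block $\Psi\circ\Theta$ at
$(z_1,\dots,z_{n-1},z_n+\zeta_1,\dots,z_n+\zeta_k)$. If $\Theta$ is
generating, then $\Psi\mapsto\Psi\circ\Theta$ is injective.
\end{theo}

\begin{theo}\label{cut}
Let $\Phi$ be a block of type $(W_0;W_1,W_2,W_3)$ at a point with
$|z_2-z_3|<|z_1-z_3|$. Then $\Phi=\Psi\circ\Theta$ for some module $M$,
some block $\Psi$ of type $(W_0;W_1,M)$ at $(z_1,z_3)$, and some block
$\Theta$ of type $(M;W_2,W_3)$ at $(z_2-z_3,0)$.
\end{theo}

By symmetry, both theorems hold with the points in any order. From them we
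deduce the main theorem of \cite{H2}, which is Theorem 3.8 there.

\begin{theo}\label{main}
Let $W_0,\dots,W_3$ be $V$-modules.
\begin{enumerate}
\item For $z\in\C^\times$, the space $W_1\boxbslash_{P(z)}W_2$ is a module.
Its contragredient $W_1\boxtimes_{P(z)}W_2$, with the map
$\boxtimes_{P(z)}$ transposed to the inclusion in $(W_1\otimes W_2)^*$, is a
$P(z)$-tensor product.

\item Products and iterates of intertwining operators,
\[
\langle w_0',\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3\rangle,\qquad
\langle w_0',\Y_4(\Y_3(w_1,z_1-z_2)w_2,z_2)w_3\rangle,
\]
converge absolutely for $|z_1|>|z_2|>0$ and for $|z_2|>|z_1-z_2|>0$,
respectively. Given $\Y_1,\Y_2$, there are a module and operators
$\Y_3,\Y_4$ through it such that the two expressions agree, for all
vectors, on the region $|z_1|>|z_2|>|z_1-z_2|>0$. Conversely, given
$\Y_3,\Y_4$, there are such $\Y_1,\Y_2$.

\item Given $\Y_1,\Y_2$, there are a module and operators $\Y_5,\Y_6$
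through it such that, for all vectors, the product above continues
analytically to $\langle w_0',\Y_5(w_2,z_2)\Y_6(w_1,z_1)w_3\rangle$ on
$|z_2|>|z_1|>0$.

\item For $|z_1|>|z_2|>|z_1-z_2|>0$ there is a unique isomorphism
\[
W_1\boxtimes_{P(z_1)}(W_2\boxtimes_{P(z_2)}W_3)\longrightarrow
(W_1\boxtimes_{P(z_1-z_2)}W_2)\boxtimes_{P(z_2)}W_3
\]
whose extension to the completions takes each
$w_1\boxtimes_{P(z_1)}(w_2\boxtimes_{P(z_2)}w_3)$ to
$(w_1\boxtimes_{P(z_1-z_2)}w_2)\boxtimes_{P(z_2)}w_3$.

\item The $V$-modules form a vertex tensor category with the central charge
of $V$, in which $\boxtimes_{\psi(P(z))}=\boxtimes_{P(z)}$.
\end{enumerate}
\end{theo}

The equality in part 2 is one of multivalued functions. The logarithms of
$z_1$, $z_2$ and $z_1-z_2$ may be prescribed arbitrarily at one point of
the region, and are continued from there.

\section{Proof of Proposition \ref{finite}}

We prove a lemma which will also serve in the next two sections. Let
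$n,k\ge1$, and consider intertwining maps $F$ of type
$(W_0;W_1,\dots,W_{n-1},U_1,\dots,U_k)$ at the points
\begin{equation}\label{points}
(z_1,\dots,z_{n-1},\,z_n+t\zeta_1,\dots,z_n+t\zeta_k),\qquad t\ne0 .
\end{equation}
The parameters lie in the following open set, which also contains $t=0$:
\[
D=\{(z,\zeta,t)\in X_n\times X_k\times\C:\
|t\zeta_j|<|z_i-z_n|\text{ for all $j$ and all $i<n$}\}.
\]
Grade $E=W_0'\otimes\bigotimes_{0<i<n}W_i\otimes\bigotimes_jU_j$ by total
weight, and define a functional on it by
\[
\hat F(w_0'\otimes w\otimes u)
=\langle w_0',F(w\otimes t^{L(0)}u)\rangle .
\]
Since $L^\alpha(p)t^{L(0)}=t^p\,t^{L(0)}L^\alpha(p)$, the identity
(\ref{ward}) for $v=\omega^\alpha$ becomes
\begin{equation}\label{ward2}
\begin{split}
\hat F\bigl(\omega^\alpha[f_\infty]'w_0'\otimes w\otimes u\bigr)
={}&\sum_{i<n}\hat F\bigl(w_0'\otimes\omega^\alpha[f(z_i+y)]^{(i)}w
\otimes u\bigr)\\
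&+\sum_j\hat F\bigl(w_0'\otimes w\otimes
\omega^\alpha[t^{-1}f(z_n+t\zeta_j+ty)]^{(j)}u\bigr).
\end{split}
\end{equation}
Here the transpose $L^\alpha(p)'$ is the operator $L^\alpha(-p)$ of $W_0'$.

\begin{lemma}\label{reduce}
There are finitely many vectors $e_\nu\in E$ such that every $e\in E$
satisfies a relation
\begin{equation}\label{red}
\hat F(e)=\sum_\nu c_\nu(e)\hat F(e_\nu),
\end{equation}
with $c_\nu(e)$ holomorphic on $D$ and independent of $F$. This relation is
a finite combination, with coefficients holomorphic on $D$, of the
identities {\rm(\ref{ward2})} in which $f$ is one of
\begin{equation}\label{fields}
(x-z_n)x^p,\qquad \frac{x-z_n}{z_i-z_n}(x-z_i)^{1-p},\qquad
t^p(x-z_n-t\zeta_j)^{1-p}\qquad(p\ge2).
\end{equation}
\end{lemma}

\begin{proof}
Attach these functions to the factors $W_0'$, $W_i$ and $U_j$,
respectively. For each of them, all the series in (\ref{ward2}) have
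coefficients holomorphic on $D$. Only the last sum needs a check. For the
first two functions, the factor $x-z_n=t(\zeta_j+y)$ cancels $t^{-1}$. For
the third, the series acting on $U_l$ is $(\zeta_l-\zeta_j+y)^{1-p}$.

On the factor to which it is attached, $f$ acts as $L^\alpha(-p)$ plus a
multiple of $L^\alpha(1-p)$. On any other factor it involves only the
$L^\alpha(q)$ with $q\ge-1$, since $f$ is regular at the corresponding
point. So if $e$ is obtained from a homogeneous vector by applying
$L^\alpha(-p)$, $p\ge2$, to one factor, then (\ref{ward2}) expresses
$\hat F(e)$ through values of $\hat F$ on vectors of smaller weight. By
(\ref{cofin}), such vectors $e$ span all weight spaces of $E$ above some
weight $h_0$. Take for the $e_\nu$ a basis of the part of weight at most
$h_0$, and use induction on the weight.
\end{proof}

If $F$ varies in a family satisfying (\ref{der}), then
\begin{equation}\label{euler}
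t\p_t\hat F(e)=\sum_j\hat F\bigl((L(0)+\zeta_jL(-1))^{(j)}e\bigr),
\end{equation}
where $(j)$ refers to $U_j$. By the lemma, the column
$\phi=(\hat F(e_\nu))_\nu$ therefore satisfies
\begin{equation}\label{ode}
t\p_t\phi=A\phi,\qquad\text{with $A$ holomorphic on $D$.}
\end{equation}

To prove the proposition, take $n=1$, $z_1=0$ and $t=1$, so that
(\ref{points}) is an arbitrary point $\zeta\in X_k$. By (\ref{red}), $F$ is
determined by $\phi$, which gives the first assertion. For a block,
(\ref{der}) and (\ref{red}) give $\p_{\zeta_j}\phi=B_j\phi$ with $B_j$
holomorphic on $X_k$. A solution of such a linear system continues along
every path, and (\ref{red}) continues all the other matrix coefficients.
The identities (\ref{der}), and (\ref{ward}) for $f=x^p$ and
$f=(x-\zeta_j)^{-p}$ with $p\ge0$, are finite linear relations with
holomorphic coefficients, so they persist. These $f$ suffice, by partial
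fractions. (With no points at all, (\ref{ward}) forces $F$ to lie in the
weight zero subspace of $W_0$, and there is nothing to continue.) \qed

\section{Proof of Theorem \ref{sew}}

If $\Theta=\one$, the series has one term, and it is a block because
$v[g]\one=0$ for $g\in\C[[y]]$. Let $k\ge1$. By (\ref{cov}) we may regard
$\Theta_{t\zeta}(u)$ as a formal series in $M((t^{1/d}))$. Put
$F(w\otimes u)=\Psi_z(w\otimes\Theta_{t\zeta}(u))$, coefficient by
coefficient. Then
\begin{equation}\label{formal}
\hat F(w_0'\otimes w\otimes u)
=\sum_ht^h\langle w_0',\Psi_z(w\otimes P_h\Theta_\zeta(u))\rangle ,
\end{equation}
which at $t=1$ is the series (\ref{series}).

We first check that $F$ satisfies (\ref{ward}) at the points
(\ref{points}), as a formal series in $t$. We consider two kinds of $f$:
the functions $(x-z_n-t\zeta_j)^{-p}$, and the functions independent of $t$
with poles only at $z_1,\dots,z_{n-1},\infty$. They span all the functions
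in (\ref{ward}), and they account for (\ref{fields}). Expand $f$ in powers
of $t$, and then expand each coefficient at $z_n$, obtaining
$g\in\C((y))[[t]]$. The identity (\ref{ward}) for $\Psi$, applied to each
coefficient, gives
\[
v[f_\infty]F(w\otimes u)-\sum_{i<n}F\bigl(v[f_{z_i}]^{(i)}w\otimes u\bigr)
=\Psi_z\bigl(w\otimes v[g]\Theta_{t\zeta}(u)\bigr).
\]
It remains to see that
$v[g]\Theta_{t\zeta}(u)=\sum_j\Theta_{t\zeta}(v[f_{z_n+t\zeta_j}]^{(j)}u)$.
For the first kind of $f$, this is (\ref{ward}) for $\Theta$ and the
function $(y-t\zeta_j)^{-p}$. For the second kind, $g=\sum_{l\ge0}g_ly^l$,
and we add up the identities (\ref{ward}) for $\Theta$ and the functions
$g_ly^l$. The sum makes sense because the order in $t$ of its $l$-th term
tends to infinity.

So (\ref{red}) holds for the series (\ref{formal}). As (\ref{euler}) holds
term by term, $\phi=\sum_s\phi_st^s$ is a formal solution of (\ref{ode}).
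Writing $A=\sum_{l\ge0}A_lt^l$, we have
\[
s\phi_s=\sum_{l\ge0}A_l\phi_{s-l}.
\]
Choose a compact neighborhood of $(z,\zeta)$ and $R>1$ such that its
product with the disc $|t|\le R$ lies in $D$. With supremum norms on this
neighborhood, put $B=\sum_l\|A_l\|R^l<\infty$ and $m_s=\|\phi_s\|R^s$. Then
\[
s\,m_s\le B\max_{s'\le s}m_{s'}.
\]
No $m_s$ with $s>B$ can exceed all the earlier ones, so the $m_s$ are
bounded. Hence $\phi$, and by (\ref{red}) every series (\ref{formal}),
converges absolutely and uniformly at $t=1$.

The sum satisfies (\ref{ward}), since the formal series does. Termwise
differentiation shows that $\p_{z_i}$ for $i<n$ and $\p_{\zeta_j}$ insert
$L(-1)$ in the corresponding factors. It also shows that $\p_{z_n}$ acts as
$\sum_j\p_{\zeta_j}$, because $L(-1)\Theta=\sum_j\p_{\zeta_j}\Theta$. Thus
the sum is a block.

Finally suppose that $\Psi\circ\Theta=0$. Then all the terms of
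(\ref{series}) vanish, by (\ref{formal}) if $k\ge1$ and trivially if $k=0$.
The vectors $\mu\in M$ with $\Psi_z(w\otimes\mu)=0$ for all $w$ form a
submodule, by (\ref{ward}) with $f=(x-z_n)^p$. If $\Theta$ is generating,
this submodule is $M$, and $\Psi=0$. \qed

\section{Proof of Theorem \ref{cut}}

By (\ref{cov}) we may translate so that $z_3=0$. Fix $z=z_1$, and continue
$\Phi$ to the points $(z,t,0)$ with $0<|t|<|z|$. These have the form
(\ref{points}), with $n=2$ and $\zeta=(1,0)$.

If $A$ is holomorphic on a disc about $0$, every solution of
$t\p_t\phi=A\phi$ is a finite sum of terms $t^\lambda(\log t)^l g(t)$, with
$g$ holomorphic on that disc \cite[Chapter 4]{CL}. By (\ref{ode}) and
(\ref{red}), all the functions $\hat\Phi(e)$ have such expansions,
\emph{with one finite set of pairs $(\lambda,l)$}. The coefficients of an
expansion are unique, so they are linear in $e$. Put
$H=\Hom_\C(W_1,\overline W_0)$. For homogeneous $a\in W_2$ and $b\in W_3$,
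the expansion of $w\mapsto\Phi_{(z,t,0)}(w\otimes a\otimes b)$ is then a
series
\begin{equation}\label{exp}
\Y(a,t)b\in\sum_{(\lambda,l)}t^{\lambda-\wt a-\wt b}(\log t)^l\,H[[t]].
\end{equation}
Let $M\subset H$ be the span of the coefficients of all these series. We
show that $M$ is a module and that $\Y$ is an intertwining operator.

\medskip\noindent\emph{The action on $M$.}
Let $\mathcal R=\C[x,x^{-1},(x-z)^{-1}]$. For $v\in V$, $f\in\mathcal R$
and $\mu\in H$ define
\[
(v\{f\}\mu)(w)=v[f_\infty]\mu(w)-\mu(v[f_z]w),\qquad
Y(v,x)\mu=\sum_{p\in\Z}v\{x^p\}\mu\;x^{-p-1}.
\]
For $f\in\mathcal R[t,(x-t)^{-1}]$, the identity (\ref{ward}) for $\Phi$,
expanded at $t=0$, reads
\begin{equation}\label{jac}
v\{f\}\Y(a,t)b=\Y(v[f_t]a,t)b+\Y(a,t)v[f_0]b ,
\end{equation}
where on the left $f$ is expanded in $\mathcal R[[t]]$. Taking
$f\in\mathcal R$, we see that $v\{f\}$ preserves $M$ and that $Y(\one,x)$
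is the identity on $M$.

Choose $N\ge0$ with $v_la=0$ for $l\ge N$. If $f\in\mathcal R$ vanishes at
$0$ to a large order $p$, then $v[f_0]b=0$ and $v[f_t]a=O(t^{p-N})$. By
(\ref{exp}) and (\ref{jac}), any given coefficient of $\Y(a,t)b$ is
therefore killed by $v\{f\}$ once $p$ is large enough. So
$Y(v,x)\mu\in M((x))$ for $\mu\in M$. Approximating $f$ at $0$ by Laurent
polynomials, we also get
\begin{equation}\label{local}
v\{f\}\mu=v[f_0]\mu\qquad(f\in\mathcal R,\ \mu\in M).
\end{equation}

\medskip\noindent\emph{The Jacobi identity on $M$.}
With $f=x^p(x-t)^N$, $p\in\Z$, the identity (\ref{jac}) gives
\begin{equation}\label{loc}
(x-t)^NY(v,x)\Y(a,t)=(x-t)^N\Y(a,t)Y(v,x).
\end{equation}
The Jacobi identity for $u,v\in V$ says that, for each $q\in\Z$, the
operator
\begin{align*}
J={}&(x_1-x_2)^qY(u,x_1)Y(v,x_2)-(-x_2+x_1)^qY(v,x_2)Y(u,x_1)\\
&-\sum_{l\ge0}Y(u_{q+l}v,x_2)\,\frac{1}{l!}\,\p_{x_2}^l\,
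x_1^{-1}\delta(x_2/x_1)
\end{align*}
vanishes. By lower truncation $J$ is defined on $M$, and it involves only
finitely many vectors of $V$. Choose $N$ such that (\ref{loc}) holds for all
of them, and put $G=(x_1-t)^N(x_2-t)^N$. Then
\[
G\cdot J\,\Y(a,t)b=G\cdot\Y(a,t)\,Jb=0,
\]
because $W_3$ is a module. But $G$ is invertible in
$\C[x_1^{\pm1},x_2^{\pm1}][[t]]$, and $J\,\Y(a,t)b$ is truncated from below
in $t$ by (\ref{exp}). Hence $J\,\Y(a,t)b=0$. So $M$ is a weak module.

\medskip\noindent\emph{The grading.}
By (\ref{local}), the evaluation map $F(w\otimes\mu)=\mu(w)$ on
$W_1\otimes M$ satisfies (\ref{ward}) at $(z,0)$. Let $L$ be an irreducible
$V_0$-module. Since $M\subset H$, the map $\iota\mapsto F(1\otimes\iota)$
embeds $\Hom_{V_0}(L,M)$ in the space of intertwining maps for $V_0$ of
type $(W_0;W_1,L)$. This space is finite-dimensional by Proposition
\ref{finite}, so $M$ is a module by Theorem \ref{reg}.

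By (\ref{der}), $\p_t\Y(a,t)=\Y(L(-1)a,t)$. Thus (\ref{jac}) with
$v=\omega$ and $f=x$ gives
\[
L(0)\Y(a,t)b=(t\p_t+\wt a+\wt b)\Y(a,t)b .
\]
The coefficients $\mu_l$ of $t^s(\log t)^l$ therefore satisfy
$(L(0)-s-\wt a-\wt b)\mu_l=(l+1)\mu_{l+1}$. They vanish for large $l$ and
$L(0)$ is semisimple, so they vanish for all $l>0$.

\medskip
Now (\ref{jac}) with $f=x^p(x-t)^q$ is the Jacobi identity for $\Y$, so
$\Y$ is an intertwining operator. Let $\Theta$ be its block, with the branch
of $\log t$ used in (\ref{exp}), and let $\Psi$ be the block with value $F$.
The series defining $\Psi\circ\Theta$ at $(z,t,0)$ is the expansion of
$\Phi$ with which we began. Hence $\Phi=\Psi\circ\Theta$. \qed

\section{Proof of Theorem \ref{main}}

\emph{Part 1.} Put $N=W_1\boxbslash_{P(z)}W_2$, and let $L$ be an
irreducible $V_0$-module. A $V_0$-map $L\to N$ has its image in some
$F'(W_0')$, and it lifts to $W_0'$ by complete reducibility. It is therefore
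the transpose of an intertwining map for $V_0$ of type $(L';W_1,W_2)$. By
Proposition \ref{finite} and Theorem \ref{reg}, $N$ is a module. Being
finitely generated, it equals one of the $F'(W_0')$, so its inclusion in
$(W_1\otimes W_2)^*$ is the transpose of an intertwining map into
$\overline{N'}$. Every $F'$ factors uniquely through this inclusion.
Transposing, we get the universal property.

\medskip\noindent\emph{Parts 2 and 3.} A product is the sewing of a block
at $(z_2,0)$ into the second point of a block at $(z_1,0)$. An iterate is
the sewing of a block at $(z_1-z_2,0)$ into the first point of a block at
$(z_2,0)$. By Theorem \ref{sew}, both converge in the stated regions to
blocks at $(z_1,z_2,0)$. By Theorem \ref{cut}, every block at $(z_1,z_2,0)$
is a product if $|z_1|>|z_2|$, an iterate if $|z_2|>|z_1-z_2|$, and a
product in the opposite order if $|z_2|>|z_1|$. This proves part 2 near one
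point, and hence throughout the region, which is connected. For part 3,
first continue the block to $|z_2|>|z_1|$ by Proposition \ref{finite}.

\medskip\noindent\emph{Part 4.} For module maps $\eta$ we have
\begin{equation}\label{nat}
\overline\eta\,(\Psi\circ\Theta)=(\overline\eta\,\Psi)\circ\Theta,\qquad
\Psi\circ(\overline\eta\,\Theta)=(\Psi(1\otimes\eta))\circ\Theta .
\end{equation}
By the first formula and Theorem \ref{sew}, a sewing of generating blocks
is generating. Moreover, a sewing of two universal two-point blocks is
universal. Indeed, write a three-point block as $\Psi\circ\Theta$ by
Theorem \ref{cut}, and factor $\Theta$ through the inner universal block by
a map $\eta$. Then factor $\Psi(1\otimes\eta)$ through the outer one, and
apply (\ref{nat}).

The two expressions in part 4 are thus the values of two universal blocks
at $(z_1,z_2,0)$. Exactly one isomorphism carries the first to the second.

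\medskip\noindent\emph{Part 5.} It remains to keep track of local
coordinates. Each $Q\in K(n)$ has a unique representative
$\C\cup\{\infty\}$ with outgoing puncture $\infty$ and coordinate
$1/x+O(x^{-3})$ there. Write its other punctures as $z_i$ and their
coordinates as $(x-z_i)/r_i+\cdots$. Call $Q$ \emph{linear} if none of its
coordinates has higher terms. A \emph{block at $Q$} is a germ at $(z,r)$ of
a function
\[
(z,r)\longmapsto
\Phi_z\bigl(r_1^{L(0)}\otimes\cdots\otimes r_n^{L(0)}\bigr),
\]
where $\Phi$ is a block. The set of these germs does not depend on the
branches of $\log r_i$, since $e^{2\pi iL(0)}$ is a module automorphism. By
Proposition \ref{finite}, they can be continued along all paths in $K(n)$.
(The higher terms of the coordinates would modify an intertwining map by
invertible exponentials of Virasoro operators. These commute with module
maps, and so have no effect on universal properties.)

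\begin{lemma}\label{general}
The sewing of blocks extends to all sewable pairs of spheres, compatibly
with analytic continuation, permutations and {\rm(\ref{nat})}. Two
simultaneous sewings give the same block in either order.
\end{lemma}

\begin{proof}
A linear sphere $(\zeta,\rho)$ can be sewn into the $i$-th puncture of a
linear sphere $(z,r)$ exactly when $|r_i\zeta_j|<|z_l-z_i|$ for all $j$ and
all $l\ne i$. The result is linear, and its new punctures have parameters
$(z_i+r_i\zeta_j,\,r_i\rho_j)$. By (\ref{cov}) and Theorem \ref{sew},
summation over the intermediate weights gives a block at this sphere,
compatibly with continuation.

For two sewings of linear spheres, let $s,t$ be the parameters $r_i$ of the
two incoming punctures used. The two results are the two iterated sums of
one series $\sum c_{h,h'}s^ht^{h'}$. Both are holomorphic in
$(s^{1/d},t^{1/d})$ on a product of small punctured discs. By locally
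uniform convergence, both have the Laurent coefficients $c_{h,h'}$. So they
are equal there, and by continuation for all simultaneous sewings of linear
spheres.

Any sewable pair can be deformed to a linear one in two steps. First
multiply the coordinate at the incoming puncture being sewn by a real number
increasing from $1$, until the discs removed in sewing can be taken very
small. Then replace every coordinate $\varphi(y)$, where $y=x-z_i$ or
$y=1/x$, by $\varphi(\epsilon y)/\epsilon$, and let $\epsilon$ decrease
from $1$ to $0$. The pair remains sewable throughout. To sew two blocks,
continue them along this path, sew them, and continue the result back along
the path of sewn spheres. The deformation keeps linear pairs linear, and it
can be applied to a whole path of sewable pairs at once. So the definition
is independent of choices, extends the previous one, and is compatible with
continuation. The same deformation joins any two simultaneous sewings to
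linear ones. Hence the remaining assertions follow from the linear case by
continuation.
\end{proof}

For $Q\in K(2)$ put $W_1\boxtimes_QW_2=W_1\boxtimes_{P(z_1-z_2)}W_2$. It
carries the universal block $\Gamma_Q$ with value
\[
e^{z_2L(-1)}\bigl(r_1^{L(0)}w_1\boxtimes_{P(z_1-z_2)}r_2^{L(0)}w_2\bigr),
\]
where we use principal logarithms. For $Q=P(z)$ this is the $P(z)$-tensor
product. On morphisms, $\boxtimes_Q$ is defined by
\begin{equation}\label{functor}
\overline{\eta_1\boxtimes_Q\eta_2}\;\Gamma_Q
=\Gamma_Q(\eta_1\otimes\eta_2).
\end{equation}
Put $\Gamma_Q=e^{zL(-1)}r^{L(0)}$ for $Q\in K(1)$, and $\Gamma_Q=\one\in V$
for $Q\in K(0)$. Pull these choices back along $\tilde K^c\to K$, which
respects sewing. By Lemma \ref{general}, sewing the blocks $\Gamma_Q$ along
a tree $T$ gives a well-defined generating block $\Gamma_T$ at $|T|$, of
type $(\boxtimes_T(W_1,\dots,W_n);W_1,\dots,W_n)$.

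If $S$ has at most two vertices and at least one leaf, then $\Gamma_S$ is
universal. This property is preserved by continuation, so we may choose the
spheres conveniently. A vertex in $K(1)$ can be deformed to the identity
and dropped. Two vertices in $K(2)$ were treated in part 4. For a vertex in
$K(2)$ and one in $K(0)$, note that any one-point block $e^{zL(-1)}\eta$ on
a module $W$ arises by inserting $\one$ in the block of the intertwining
operator $\eta Y_W$, and the latter factors through $\Gamma_Q$.

Given a path from $|S|$ to $|S'|$, we define the structure isomorphism
$\boxtimes_S\to\boxtimes_{S'}$ to be the unique one that carries the
continuation of $\Gamma_S$ to $\Gamma_{S'}$. It is natural by uniqueness,
and it includes the isomorphism of part 4. Now apply it to a subtree $S$ of
$T$, obtaining $T'$. By Lemma \ref{general} we may sew $S$ and $S'$ first.
Then that lemma, (\ref{nat}) and (\ref{functor}) show that the induced map
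carries the continuation of $\Gamma_T$ to $\Gamma_{T'}$. The same is
therefore true of any composite of such maps. Since $\Gamma_T$ is
generating, this property determines the composite, and the continuation
depends only on the homotopy class of the path. This proves coherence. \qed

\begin{rema}
To obtain the braided tensor category of \cite{H2}, take the linear sphere
$Q$ with punctures $1,0$ and small positive $r_1=r_2$, so that
$\boxtimes_Q=\boxtimes_{P(1)}$. Define the associativity and unit
isomorphisms by paths of linear spheres with ordered real punctures and
positive $r_i$, and the braiding by a half turn of the punctures with the
$r_i$ fixed. The pentagon, triangle and hexagons correspond to contractible
loops, so they commute.
\end{rema}

\end{document}
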